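\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\Z{{\mathbb Z}}
\def\PP{{\mathsf P}}
\def\EE{{\mathsf E}}
\def\cH{{\mathcal H}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cC{{\mathcal C}}
\def\al{\alpha}
\def\om{\omega}
\def\bu{{\bullet}}
\def\ho{{\circ}}
\def\la{\langle}
\def\ra{\rangle}

\title{The complete list of additive conserved quantities\\ in the coloured box-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all additive conserved quantities of the box-ball system with any
number of colours. Those with a density of finite range are spanned by the numbers
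of balls of each colour, the number of ascents, and pattern counts in one binary
word, which is read off with the help of the decoding carrier. In every product
state with strictly decreasing letter probabilities we find the whole Hilbert space
of conserved extensive observables. It consists of the energies and an explicit
orthogonal family of further charges. This gives a formula for the Drude weight of
every observable.
\end{abstract}

\section{Introduction}\label{sec:1}

The box-ball system \cite{TS} and its coloured version \cite{Th,TNS} are cellular
automata in which a state with finitely many balls resolves into solitons. Crystal
theory supplies them with conserved \emph{energies} \cite{FOY}. Takagi \cite{Ta}
raised the question whether the known conserved quantities were all of them, and he
extracted a conserved word of colours by means of a \emph{decoding carrier}. Soon
afterwards the Kerov--Kirillov--Reshetikhin (KKR) bijection was shown to linearize
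the dynamics \cite{KOSTY}. This answers the question when the balls are finite in
number and any function of the state is admitted.

At positive density the quantities that matter are the additive ones, which are sums
of a density over the lattice. The long-time limit of a correlation function, its
Drude weight, is given by projection on the space of \emph{all} conserved extensive
observables \cite{Sp,D}. Generalized hydrodynamics computes it by projecting on the
energies \cite{KMP1,KMP2}. The full space is known for hard rods \cite{Sp}, and it
has recently been found for a free fermion chain \cite{TB}. As far as we know it has
not been determined for any box-ball system, and neither have the strictly local
conserved quantities.

There is reason to expect more than the energies. Some other automata have
exponentially many local charges \cite{BKP,GP}. In the monochrome system the solitons
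of each length form a sequence that is merely translated by the dynamics
\cite{FNRW}. These sequences are independent in product states \cite{FG}, and they
encode the KKR riggings \cite{MSSS}. Conserved quantities other than the energies are
implicit in these works. The problem they leave is to show that a proposed list is
exhaustive.

In this paper we solve that problem for any number of colours. The KKR bijection
gives one binary word for each species of strings, and we prove the following.
\begin{enumerate}
\item The local conserved quantities are the numbers of balls, the number of ascents
and the counts of non-constant patterns in the word of one particular species
(Theorem \ref{th:local}).
\item The conserved extensive observables are the energies together with the pattern
counts in the words of single species. We give an orthogonal basis of the complement
of the energies (Theorem \ref{th:main}).
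\item That complement is orthogonal to the ball currents. So projecting on the
energies is exact for these currents, although it is wrong for general observables
(Corollary \ref{cor:drude}).
\end{enumerate}
The central step is to show that strings of different species always drift apart,
even when their mean velocities coincide. An argument of Hopf type then excludes
every charge that couples two species.

Throughout, the letters are $1,\dots,n$, with $1$ standing for an empty box, and
$T=T_\ell$ is the time evolution given by a carrier of capacity $\ell$. \emph{We
assume that either $\ell=\infty$ and $n\ge2$, or $2\le\ell<\infty$ and $n\ge3$.} The
first case is the usual coloured system. We do not treat the monochrome system with a
finite carrier, in which all long solitons have the same speed.

Section \ref{sec:2} defines the system and states the local result. Section
\ref{sec:3} recalls the KKR bijection and section \ref{sec:4} carries it over to
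random states. The separation of species is proved in section \ref{sec:5}, and the
two classifications in sections \ref{sec:6} and \ref{sec:7}. One step needs an extra
argument when $\ell$ is finite, and this is given in section \ref{sec:8}. The
Appendix proves that the pattern counts of Theorem \ref{th:local} are local.

\section{The coloured system and its local conserved quantities}\label{sec:2}

A \emph{path} is a sequence $p=(p_x)_{x\in\Z}$ of letters, all but finitely many
equal to $1$. A finite word is regarded as a path by padding it with $1$'s. Two kinds
of carriers run along a path from left to right. Each takes in the letter $y$ that it
reads and leaves one of its old entries in the box.

The \emph{row carrier} of capacity $k$ holds $k$ letters, initially all $1$. It leaves
its largest entry smaller than $y$, and then we put $H^{(1)}_k=1$. If there is no such
entry, it leaves its largest entry and $H^{(1)}_k=0$. The path left behind by the
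carrier of capacity $\ell$ is $Tp$ \cite{FOY}.

The \emph{decoding carrier} \cite{Ta} holds two distinct letters, initially $1$ and
$2$. It leaves its smallest entry that is at least $y$, and then $H^{(2)}_1=0$. If
there is no such entry, it leaves its smallest entry and $H^{(2)}_1=1$.

The site $x$ is an \emph{ascent} if $p_{x-1}<p_x$, that is, if $H^{(1)}_1=1$ at $x$.

\begin{definition}\label{def:om}
Write the symbol $\bu$ at each ascent and the symbol $\ho$ at every other site. Erase
the symbol at $x-1$ in the following two cases:
\begin{enumerate}
\item $x$ is not an ascent and $H^{(1)}_2=1$ at $x$;
\item $x$ is an ascent and $H^{(2)}_1=0$ at $x$.
\end{enumerate}
The remaining symbols form a word $\om(p)$. For a finite word $w$ containing $\bu$,
let $\#w(p)$ be the number of occurrences of $w$ as a factor of $\om(p)$.
\end{definition}

\begin{example}
Let $n=3$ and $\ell=\infty$, and print $1$ as a dot.
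\begin{verbatim}
       t=0   22...2.3........
       t=1   ..22..2.3.......
       t=2   ....22.2.3......
       t=3   ......2.223.....
       t=4   .......2..232...
       t=5   ........2..2.32.
\end{verbatim}
In every row $\om(p)=\cdots\ho\ho\bu\ho\bu\ho\ho\cdots$, including the rows in which
the solitons overlap.
\end{example}

A function $Q$ on paths is \emph{local} if $Q(p)=\sum_x f(p_{x+1},\dots,p_{x+r})$ for
some $r$ and some real $f$ with $f(1,\dots,1)=0$ \cite{HT}. It is \emph{conserved} if
$Q(Tp)=Q(p)$ for all paths.

\begin{theorem}\label{th:local}
The local conserved quantities are exactly the linear combinations of
\begin{enumerate}
\item the numbers of the letters $2,\dots,n$;
\item the number of ascents;
\item the quantities $\#w$, where $w$ contains both $\bu$ and $\ho$.
\end{enumerate}
\end{theorem}

The proof shows that $\#w$ has range $O(|w|)$. The number of independent local charges
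therefore grows exponentially with the range.

\section{Rigged configurations as words}\label{sec:3}

A word $B$ is \emph{highest} if each of its prefixes contains at least as many $a$'s as
$(a+1)$'s for every $a$. A \emph{species} is a pair $\al=(a,k)$ with \emph{level}
$1\le a\le n-1$ and \emph{length} $k\ge1$. With $C$ the Cartan matrix of $sl_n$, put
\[
A_{(a,k),(a',k')}=C_{aa'}\min(k,k'),\qquad e_{a,k}=\delta_{a1},\qquad
\kappa_{a,k}=\delta_{a1}\min(k,\ell).
\]
The matrix $A$ is positive semidefinite.

We regard a rigged configuration of size $L$ as a family of finite words $\om_\al$ in
the symbols $\bu$ (string) and $\ho$ (hole). If $\om_\al$ has $m_\al$ strings and
$\bar m_\al$ holes, we require that $m$ has finite support and that
\begin{equation}\label{eq:vac}
\bar m=Le-Am .
\end{equation}
Thus $\bar m_\al$ is the vacancy number, and the rigging of a string is the number of
holes on its left. We call $(L,m)$ the \emph{counts}.

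In these terms the KKR algorithm starts from empty words and reads a highest word
letter by letter. On reading $y$, put $k_0=0$ and $k_a=\infty$ for $a\ge y$. For
$a=y-1,\dots,1$ let $k_a$ be the largest $k\le k_{a+1}$ such that $\om_{a,k}$ ends with
$\bu$, or $0$ if there is none. Then do the following at each level $a$.
\begin{enumerate}
\item If $0<k_a<\infty$, delete the final $\bu$ of $\om_{a,k_a}$.
\item Append $\ho$ to $\om_{a,k}$ for $k_{a-1}<k\le k_a$. Delete the final $\ho$ of
$\om_{a,k}$ for $k_a<k\le k_{a+1}$.
\item If $k_a<\infty$, append $\bu$ to $\om_{a,k_a+1}$.
\end{enumerate}
We quote three facts.
\begin{description}
\item[(K1)] \cite{KKR,KSS} The map $B\mapsto(\om_\al(B))$ is a bijection from highest
words of length $L$ to rigged configurations of size $L$. The number of letters greater
than $a$ in $B$ is $\sum_k k\,m_{a,k}$.
\item[(K2)] \cite[Proposition 2.6]{KOSTY}, \cite[Remark 3.5]{Sa} If $B$ is highest and
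$N$ is large, then $T(B1^N)$ is highest. Its words are obtained from those of $B1^N$ by
moving each string of $\om_\al$ to the right past $\kappa_\al$ holes.
\item[(K3)] \cite[Proposition 4.1]{Sa} The energy $E^{(a)}_k$, the sum of $H^{(a)}_k$
along a highest word, equals $\sum_j\min(k,j)m_{a,j}$.
\end{description}

The first assertion below is also known, see \cite{KSY}. We include its short proof.

\begin{lemma}\label{lem:cat}
For highest words, $\om_\al(BB')=\om_\al(B)\om_\al(B')$. Conversely, let $B$ and $B''$
be highest. If every $\om_\al(B'')$ begins (resp.\ ends) with $\om_\al(B)$, then
$B''=BB'$ (resp.\ $B'B$) with $B'$ highest.
\end{lemma}
\begin{proof}
Run the algorithm on $B'$ with the words of $B$ placed in front. A choice of $k_a$
could change only if some $\om_{a,k}$ with $k_a<k\le k_{a+1}$ now ended with $\bu$.
For these $k$ the run on $B'$ alone deletes a final $\ho$, so this does not happen.
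For the converse, the remaining parts of the words satisfy (\ref{eq:vac}). By (K1)
they come from a highest word $B'$, and the first assertion and (K1) apply.
\end{proof}

A \emph{rearrangement} of species $\al$ permutes finitely many symbols of $\om_\al$ and
keeps the other words. By (K1) it gives a highest word with the same counts. By Lemma
\ref{lem:cat}, a rearrangement within one factor of a product of highest words changes
that factor only.

For $\al=(a,k)$ we have $\om_\al(12\cdots a)=\ho$. There is also a highest word with
$\om_\al=\bu$: take $a+1-a'$ strings of length $k$ at each level $a'\le a$, and
$L=(a+1)k$. Hence every binary word occurs as some $\om_\al(B)$.

\begin{lemma}\label{lem:11}
If $B$ is highest, then $\om(B)$ is $\om_{1,1}(B)$ padded with holes.
\end{lemma}
\begin{proof}
By (K3), $H^{(a)}_k=1$ at a step exactly when $k_a<k$. The algorithm appends $\bu$ to
$\om_{1,1}$ if $k_1=0$, and $\ho$ otherwise. It first deletes a symbol exactly when
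$k_1=1$ or $k_1=0<k_2$. This is Definition \ref{def:om}.
\end{proof}

\section{Random states and marked symbols}\label{sec:4}

Fix probabilities $\pi_1>\dots>\pi_n>0$, and let $\mu$ be the corresponding product
measure on $\{1,\dots,n\}^\Z$. Write $\pi(B)$ for the probability of a word $B$. For
highest $B$ it depends only on the counts.

An integer $x$ is a \emph{cut} if $p_{x+1}\cdots p_y$ is highest for all $y>x$. The
words between consecutive cuts are \emph{blocks}. Let $\lambda$ be the probability that
$0$ is a cut, and let $\PP$ be $\mu$ conditioned on this event. Under $\PP$ denote the
blocks by $X_i$ $(i\in\Z)$, with $X_1$ just to the right of $0$. Concatenating their
words gives bi-infinite words $\om_\al$, in which the first symbol after the origin has
number $1$. Let $[B]$ be the event that $p_1\cdots p_{|B|}=B$ and $|B|$ is a cut.

\begin{lemma}\label{lem:iid}
We have $\lambda>0$, and under $\PP$ the following hold.
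\begin{enumerate}
\item The blocks are independent and identically distributed, $|X_1|$ has an
exponential tail, and $\PP([B])=\pi(B)$ for highest $B$.
\item The words $\om_\al$ are independent Bernoulli sequences. The probability
$\theta_\al$ of $\bu$ lies in $(0,1)$.
\item Almost surely, $[B]$ occurs if and only if every $\om_\al$ reads $\om_\al(B)$ from
symbol $1$ on. The analogous statement holds on the left of the origin. In particular
the words determine the state.
\end{enumerate}
\end{lemma}
\begin{proof}
The differences between the numbers of $a$'s and $(a+1)$'s are random walks with
positive drift, so $\lambda>0$. If $x$ is not a cut, this is discovered after a time
with an exponential tail, and we can try again from there with fresh letters. So the
distance to the next cut has an exponential tail. If $y$ is a cut, then $x<y$ is a cut
exactly when $p_{x+1}\cdots p_y$ is highest. This gives 1.

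A rearrangement maps $[B]$ to some $[B']$ with $\pi(B')=\pi(B)$. So the joint law of the
words is invariant under finite permutations of either half of any one word. The
frequencies of $\bu$ are non-random by the law of large numbers, and de Finetti's
theorem gives 2.

For 3, apply Lemma \ref{lem:cat} to $X_1\cdots X_N$. For large $N$ all its words are
longer than those of $B$, because each block $12\cdots a$ adds a symbol to every word of
level $a$.
\end{proof}

Let $\rho_\al$ and $\bar\rho_\al$ be the mean numbers of strings and holes per site, and
put $d_\al=\rho_\al+\bar\rho_\al$. The $\rho_{a,k}$ decay exponentially in $k$. The
$\bar\rho_{a,k}$ are bounded below by a positive constant, because of the blocks
$12\cdots a$.

We now let $T$ act. Define a stationary Markov chain by $W_i=\max(W_{i-1}-1,0)$ if $X_i$
is the one-letter word $1$, and $W_i=\max(W_{i-1},|X_i|)$ otherwise. For small
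$\varepsilon$ the function $\exp(\varepsilon W)$ is a Lyapunov function, so the return
time to $0$ has an exponential tail. A cut at which $W=0$ is called \emph{clean}.

Let $B$ extend from a cut to a later clean cut. Every string of $\om_{1,k}(B)$ is then
followed by at least $k$ holes. By (K1), (K2) and Lemma \ref{lem:cat}, a carrier that
enters $B$ empty also leaves it empty. The word $TB$ that it produces is highest, and
\begin{equation}\label{eq:shift}
\om_\al(TB)\,\ho^{\kappa_\al}=\ho^{\kappa_\al}\,\om_\al(B).
\end{equation}
Applying this between clean cuts defines $T$ for $\mu$-almost every state.

The map $T$ preserves $\mu$ (compare \cite{KLO,Ko}). Indeed, the carrier rule is a
weight preserving bijection. So a carrier whose entries $y$ have weight
$\prod(\pi_y/\pi_1)$ is stationary and leaves behind independent letters of law $\pi$.
Such a carrier is empty at cuts arbitrarily far to the left, so it coincides with ours.

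By (\ref{eq:shift}), $T$ transports symbols. The $i$th symbol after a clean cut becomes
the $(i+\kappa_\al)$th symbol after the same cut, and each bi-infinite word is
unchanged. A state and a rearrangement of it have common clean cuts on both sides,
since their chains $W$ coalesce. Hence (\ref{eq:shift}) also shows that $T$ commutes
with rearrangements.

The \emph{position} of a symbol is the left end of its block. A \emph{marked state}
$(p,i)$ is a state with a chosen symbol $i$ of $\om_\al$, taken up to translation. Define
a measure of total mass $d_\al$ on marked states by
\[
\mu_\al(F)=\int\sum_{i\text{ at position }0}F(p,i)\,d\mu .
\]
It is $T$-invariant, by the mass transport principle. Its null sets are those that are
$\PP$-null for every number $i$ of the mark. By Lemma \ref{lem:iid} and the law of large
numbers, the marked word $(\om_\al,i)$ is Bernoulli under $\mu_\al/d_\al$.

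\begin{lemma}\label{lem:vel}
Almost surely all symbols of $\om_\al$ have the same non-random asymptotic velocity
$v_\al$. With products taken componentwise,
\begin{equation}\label{eq:vel}
\bar\rho=e-A\rho,\qquad \bar\rho v=\kappa-A(\rho v),
\end{equation}
and $\rho_{a,k}v_{a,k}$ decays exponentially in $k$.
\end{lemma}
\begin{proof}
The velocity exists by Birkhoff's theorem for $\mu_\al$. The distance between consecutive
symbols is integrable, so it is $o(t)$ at time $t$. The velocity is therefore a
translation invariant function of $p$ alone, and hence constant. It follows that the mean
currents of strings and holes are $\rho_\al v_\al$ and $\bar\rho_\al v_\al$. A string does
not cross a clean cut, which gives the decay.

The first equation is the mean of (\ref{eq:vac}). For the second, apply (\ref{eq:vac}) to
$p$ and to $Tp$, between a clean cut on the left of $0$ and their first non-negative cuts
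$y$ and $y'$. If $I_\beta$ strings of species $\beta$ cross the origin, then
$\kappa_\al+(y-y')e_\al-(AI)_\al$ holes of species $\al$ do so. Take the mean, noting that
$y$ and $y'$ have the same law.
\end{proof}

For $n=2$ this is the speed equation of \cite{FNRW}.

\section{Separation of the species}\label{sec:5}

We say that $\gamma$ \emph{separates} from $\al$ if the following holds almost surely.
For any symbols of $\om_\al$ and $\om_\gamma$ and any $R$, the times at which they are
within distance $R$ have density zero. This is automatic when $v_\gamma\ne v_\al$. For a
set $\cC$ of species write $\om_\cC=(\om_\beta)_{\beta\in\cC}$.

\begin{lemma}\label{lem:hopf}
\begin{enumerate}
\item Let $p'$ be a rearrangement of $p$ in a species that separates from $\al$, and fix
a symbol of $\om_\al$ and an integer $R$. Outside a set of times of density zero, $T^tp$
and $T^tp'$ have the same $R$ blocks on either side of that symbol.
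\item Under $\PP$, a function that is unchanged by rearrangements of the half-words of
all species outside $\cC$ is almost surely a function of $\om_\cC$.
\item A property of $\om_\cC$ that holds almost surely on $[B]$ holds for almost every
$\om_\cC$ whose words begin with those of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two states differ only in the stretch of blocks that carries the rearranged symbols.
By Birkhoff's theorem, the length of this stretch and that of the $2R+1$ blocks at the
given symbol are bounded outside a set of times of arbitrarily small density. This gives
1. Assertion 2 follows from the Hewitt--Savage and Kolmogorov zero-one laws. Assertion 3
follows from Lemma \ref{lem:iid}, since the words outside $\cC$ are independent of
$\om_\cC$ and agree with those of $B$ with positive probability.
\end{proof}

\begin{proposition}\label{pr:sep}
Any two distinct species separate.
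\end{proposition}
\begin{proof}
Fix $\al$, and let $\cC$ consist of $\al$ and the species that do not separate from it.
All species in $\cC$ have the same velocity. Suppose that $\cC\ne\{\al\}$.

\emph{Step 1. The ratios of the densities in $\cC$ are rigid.}
Let $\beta\in\cC\setminus\{\al\}$. Let $q(p,i,j)$ be the density of times at which $j$ is
the first symbol of $\om_\beta$ at or after the position of the symbol $i$ of $\om_\al$. It
exists by Birkhoff's theorem for the $\sigma$-finite invariant measure on doubly marked
states, and $\sum_jq\le1$. Since $\beta$ does not separate from $\al$, we have $\sum_jq>0$
with positive probability. In that case let $J_i$ be the smallest $j$ that maximizes $q$.
Otherwise leave $J_i$ undefined.

By Lemma \ref{lem:hopf}, $J_i$ is a function of $\om_\cC$. Moreover, for every highest $B$
and almost every $\om_\cC$ that begins with the words of $B$,
\begin{equation}\label{eq:cov}
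J_i(\om_\cC)=|\om_\beta(B)|+J_{i-|\om_\al(B)|}(\om_\cC^B).
\end{equation}
Here $\om^B_\cC$ has its origin moved to the end of $B$, and each side is defined when the
other is.

Take $\gamma\notin\cC$. Let $\PP'$ be the product law of the words with $\theta_\gamma$
replaced by a nearby $\theta'\ne\theta_\gamma$. The cylinder $[X]$ of a block then has
probability
\[
\pi(X)\,(\theta'/\theta_\gamma)^{m_\gamma(X)}
\bigl((1-\theta')/(1-\theta_\gamma)\bigr)^{\bar m_\gamma(X)} .
\]
Given the other words, $|\om_\gamma(X_1)|$ is a stopping time for $\om_\gamma$. By optional
stopping and the exponential tail, these probabilities sum to $1$. So under $\PP'$ the words
again form independent blocks with exponential tails. Their densities $\rho',\bar\rho',d'$
satisfy $\bar\rho'=e-A\rho'$.

The law of $\om_\cC$ is unchanged, so (\ref{eq:cov}) also holds $\PP'$-almost surely. Thus
under both measures $J$ is a translation covariant rule that assigns symbols of $\om_\beta$ to
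a positive density of the symbols of $\om_\al$. The distance between $i$ and $J_i$ is
stationary and finite where it is defined. By the ergodic theorem, $J_i/i$ converges, in
density along these $i$, to $d_\beta/d_\al$ under $\PP$ and to $d'_\beta/d'_\al$ under $\PP'$.
This limit is a function of $\om_\cC$, so the two ratios are equal. Since the $\theta_\beta$
with $\beta\in\cC$ are unchanged,
\begin{equation}\label{eq:rigid}
\bar\rho'_\beta/\bar\rho_\beta\ \text{ is the same for all }\beta\in\cC .
\end{equation}

\emph{Step 2. A linear consequence.}
Let $\beta_1\ne\beta_2$ be in $\cC$, and put
$s=\delta_{\beta_1}/\bar\rho_{\beta_1}-\delta_{\beta_2}/\bar\rho_{\beta_2}$. Let $\eta$ be
the diagonal matrix $\rho/\bar\rho$. The operator $\eta^{1/2}A\eta^{1/2}$ is bounded and
non-negative on square-summable vectors. So there is a square-summable $z$ with
\begin{equation}\label{eq:z}
(1+\eta^{1/2}A\eta^{1/2})z=\eta^{1/2}As,\qquad \|z\|\le\|\eta^{1/2}As\| .
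\end{equation}
Put $\psi=s-\eta^{1/2}z$ and $\phi=A\psi$. Then $\phi$ is bounded and $\psi=s-\eta\phi$.

For the measure $\PP'$ above we have $\bar\rho'-\bar\rho=-A(\rho'-\rho)$ and
\[
\rho'-\rho=\eta(\bar\rho'-\bar\rho)+(\eta'_\gamma-\eta_\gamma)\bar\rho'_\gamma\,\delta_\gamma .
\]
Pairing the first identity with $\psi$ and using the second gives
\[
s\cdot(\bar\rho'-\bar\rho)=-\phi_\gamma(\eta'_\gamma-\eta_\gamma)\bar\rho'_\gamma .
\]
The left side vanishes by (\ref{eq:rigid}). Hence \emph{$\phi$ is supported on $\cC$}.

For any vector $u$ put $(\nabla u)_{a,k}=2u_{a,k}-u_{a,k-1}-u_{a,k+1}$, with $u_{a,0}=0$.
Then $\nabla A=C$, where $C$ acts on the level. We record that
\begin{equation}\label{eq:two}
\nabla\phi=C\psi,\qquad
\psi\cdot e=\psi\cdot(\bar\rho+A\rho)=s\cdot\bar\rho=0 .
\end{equation}

\emph{Step 3. The set $\cC$ contains infinitely many species of level $1$.}
Suppose it does not. Choose for $\beta_1,\beta_2$ two members of $\cC$ with the smallest
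lengths $k'\le k''$. For large $k$ we have $\phi_{1,k}=\psi_{1,k}=0$. The equation
$\nabla\phi=C\psi$ at level $1$ gives $\psi_{2,k}=0$, and hence $\phi_{2,k}=0$, for large
$k$. Continuing through the levels, $\phi$ vanishes at all large lengths.

If $k>k''$ and $\phi$ vanishes at the lengths $k$ and $k+1$, then $\psi$ vanishes at length
$k$, so $\phi$ vanishes at length $k-1$. Thus $\phi$ vanishes at all lengths $\ge k''$. Being
supported on $\cC$, it equals $t\delta_{\beta_1}$ for some $t$, and $\psi$ is supported on
$\{\beta_1,\beta_2\}$. We have $t\ne0$, because $\psi_{\beta_2}\ne0$.

If $k'\ge2$, then $\psi=C^{-1}\nabla\phi$ is non-zero at three different lengths, which is
impossible. If $\beta_1=(a,1)$, then $\psi\cdot e=t(C^{-1})_{1a}\ne0$, contrary to
(\ref{eq:two}). This proves the claim of Step 3.

When $\ell=\infty$, (\ref{eq:vel}) shows that $v_{1,k}\to\infty$, which contradicts Step 3.
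For finite $\ell$ the contradiction is obtained in section \ref{sec:8}.
\end{proof}

\begin{proposition}\label{pr:erg}
Every $T$-invariant measurable function of the marked state is $\mu_\al$-almost everywhere a
function of the marked word $(\om_\al,i)$.
\end{proposition}
\begin{proof}
We may assume that the function $F$ is bounded. Approximate it in $L^1(\mu_\al)$ by bounded
functions of finitely many blocks around the mark. Their time averages converge to $F$ in
$L^1$. By Proposition \ref{pr:sep} and Lemma \ref{lem:hopf}, these averages are functions of
$i$ and $\om_\al$ under $\PP$. Hence $F(p,i)=F_i(\om_\al)$.

Apply assertion 3 of Lemma \ref{lem:hopf} to highest words with $\om_\al(B)=\bu$ and with
$\om_\al(B)=\ho$. It shows that $F_i(\om_\al)$ is almost surely the value of $F_{i-1}$ on the
word shifted by one symbol. So $F$ depends only on the marked word.
\end{proof}

\section{Main theorem for extensive observables}\label{sec:6}

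Let $\tau$ be the lattice shift. For $f\in L^2(\mu)$ put
\[
\|f\|^2=\limsup_{N\to\infty}\frac1N\operatorname{Var}\Bigl(\sum_{x=1}^Nf\circ\tau^x\Bigr).
\]
The space $\cH$ of \emph{extensive observables} \cite{Sp,D} is the completion in this
seminorm of the functions of finitely many letters, modulo null vectors. For such functions
$\la f,f'\ra=\sum_x\operatorname{Cov}(f,f'\circ\tau^x)$.

A function of the letters in $[-r,r]$ has seminorm at most $\sqrt{4r+1}$ times its $L^2$
norm. So any function that is approximated by these with exponentially small $L^2$ error
defines an element of $\cH$. By the tail bounds of section \ref{sec:4}, this applies to
$f\circ T$ and to the pattern densities and currents below. Thus $Uf=f\circ T$ is an isometry
of $\cH$. Its fixed space $\cH^T$ is the space of \emph{conserved extensive observables}. Let
$\Pi$ be the orthogonal projection on it.

We use a standard fact of renewal theory. In a sum of centred, finitely dependent terms
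attached to the blocks or symbols in $[1,N]$, the random number of terms may be replaced by
its mean, with an error $o(\sqrt N)$ in $L^2$. For a centred square-integrable function $h$ of
finitely many blocks $X_1,X_2,\dots$, let $[h]$ be the observable equal to $h$ when $0$ is a
cut and to $0$ otherwise. It follows that $[h]\in\cH$ and
\begin{equation}\label{eq:ren}
\la[h],[h']\ra=\lambda\sum_{i\in\Z}\EE\bigl(h\cdot h'_i\bigr),
\end{equation}
where $h'_i$ is $h'$ shifted by $i$ blocks. The $[h]$ are dense in $\cH$: a centred function of
finitely many letters may be replaced by the sum of its translates over one block.

\begin{definition}
The \emph{energy space} $\cE$ consists of the $[g]$ for which
$g(X)=c_0|X|+\sum_\al c_\al m_\al(X)$ is centred and square-integrable. For a finite set
$S\subset\Z_{\ge0}$ containing $0$, put
\[
\xi_{\al,S}=\sum_{i\text{ at position }0}\ \prod_{j\in S}
\bigl(\mathbf 1[\om_\al(i+j)=\bu]-\theta_\al\bigr).
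\]
Let $\cG$ be the closed span of the $\xi_{\al,S}$ with $|S|\ge2$.
\end{definition}

By (K3), $\cE$ contains all the energies, since the $m_\al$ and the $E^{(a)}_k$ are linear
combinations of one another. Let $N_{\al,w}$ be the number of symbols of $\om_\al$ at position
$0$ at which the pattern $w$ begins. Write $w\sim w'$ if $w'$ is a permutation of $w$.

\begin{lemma}\label{lem:list}
The spaces $\cE$ and $\cG$ lie in $\cH^T$. The $\xi_{\al,S}$ are orthogonal, with
\[
\|\xi_{\al,S}\|^2=d_\al\bigl(\theta_\al(1-\theta_\al)\bigr)^{|S|}.
\]
Moreover $\cG$ is the closed span of the differences $N_{\al,w}-N_{\al,w'}$ with $w\sim w'$.
\end{lemma}
\begin{proof}
By (\ref{eq:shift}), the sums over $[1,N]$ for $p$ and for $Tp$ differ by boundary terms. For
patterns these are bounded in $L^2$. For $[g]\in\cE$ they are tight. This suffices, since the
squares of both sums, divided by $N$, are uniformly integrable. The orthogonality and the norms
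follow from Lemma \ref{lem:iid} and the renewal fact above.

Expand $N_{\al,w}$ in the $\xi_{\al,S}$. The coefficient of $\xi_{\al,\{0\}}$ depends only on
the numbers of $\bu$ and $\ho$ in $w$. So the differences lie in $\cG$. Conversely, if
$|S|=|S'|$, then $\xi_{\al,S}-\xi_{\al,S'}$ is a combination of differences. For $|S|\ge2$ there
are infinitely many such $S'$, and along them $\xi_{\al,S'}$ tends weakly to $0$.
\end{proof}

Fix $\al$ and $w\sim w'$. If $w$ begins at the mark of $(p,i)$, let $p'$ be the rearrangement
that replaces it by $w'$, and put
\[
D_f(p,i)=\sum_x\bigl(f(\tau^xp)-f(\tau^xp')\bigr).
\]
Put $D_f=0$ on the other marked states. For a highest word $B$, let $\chi_B$ be the indicator
that $0$ is a cut and $[B]$ occurs.

\begin{lemma}\label{lem:proj}
If $f$ depends on finitely many letters, then
\begin{equation}\label{eq:D}
\la N_{\al,w}-N_{\al,w'},f\ra=\mu_\al(D_f).
\end{equation}
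If $B'$ is a rearrangement of $B$ in species $\al$, with $\om_\al(B)=w$ and $\om_\al(B')=w'$
non-empty, then $\Pi(\chi_B-\chi_{B'})$ is a positive multiple of $N_{\al,w}-N_{\al,w'}$.
\end{lemma}
\begin{proof}
We may assume that $f$ is centred. Put $F=\sum_{x=1}^Nf\circ\tau^x$. The map
$(p,i)\mapsto(p',i)$ is a bijection from occurrences of $w$ to occurrences of $w'$. It preserves
$\mu$ times counting measure, since piecewise it replaces a word between two cuts by another of
the same probability.

Use this bijection in the covariance of $F$ with the difference of the two pattern counts over
$[1,N]$. The covariance becomes the mean of $\sum_i(F(p)-F(p'))$, taken over the occurrences of
$w$ in $[1,N]$, plus terms from occurrences whose position crosses an end of the interval. The
number of the latter is bounded in $L^2$, so they contribute $O(\sqrt N)$. Dividing by $N$ gives
(\ref{eq:D}).

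Since $T$ commutes with rearrangements,
\[
\la\chi_B-\chi_{B'},U^tf\ra=\lambda\pi(B)\,\EE\bigl(D_f(T^t(p,1))\bigm|[B]\bigr).
\]
The function $D_f$ is integrable, and the law of $(p,1)$ given $[B]$ has a bounded density with
respect to $\mu_\al$. By Proposition \ref{pr:erg}, the time averages of $D_f$ converge in $L^1$
to its conditional expectation given the marked word.

Given $[B]$, the marked word is Bernoulli conditioned to read $w$ at the mark. It has the same
law under $\mu_\al$ conditioned on reading $w$. By the mean ergodic theorem,
\[
\la\chi_B-\chi_{B'},\Pi f\ra=
\frac{\lambda\pi(B)}{\mu_\al(w\text{ begins at the mark})}\,\mu_\al(D_f).
\]
Together with (\ref{eq:D}) this proves the second assertion.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{th:main}
For all $\pi_1>\dots>\pi_n>0$ there is an orthogonal decomposition
\[
\cH^T=\cE\oplus\cG .
\]
The $\xi_{\al,S}$ with $|S|\ge2$ form an orthogonal basis of $\cG$.
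\end{theorem}
\begin{proof}
If $B$ consists of $N$ blocks, then $h=\mathbf 1_{[B]}-\pi(B)$ is a centred function of
$X_1,\dots,X_N$, and $[h]=\chi_B-\pi(B)\chi_\emptyset$. By (\ref{eq:ren}), an element of $\cE$ is
orthogonal to $\chi_B-\chi_{B'}$ whenever $B$ and $B'$ have the same counts. Every $w$ occurs as
some $\om_\al(B)$, so Lemmas \ref{lem:list} and \ref{lem:proj} give $\cE\perp\cG$.

Now let $Q\in\cH^T$ be orthogonal to $\cG$. Using Lemma \ref{lem:proj} for one species at a time,
we see that $\la\chi_B,Q\ra$ depends only on the counts of $B$.

By (\ref{eq:ren}), $\|[h]\|^2\le2N\lambda\,\EE h^2$ for centred functions $h$ of $X_1,\dots,X_N$.
So there is a unique centred function $\Lambda_N$ of these blocks with
\[
\la[h],Q\ra=\lambda\,\EE(h\Lambda_N)\quad\text{for all such }h,\qquad
\EE\Lambda_N^2\le2N\|Q\|^2/\lambda .
\]
By uniqueness $(\Lambda_N)$ is a martingale. When $X_1\cdots X_N=B$, its value is
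\[
\frac{\la\chi_B,Q\ra}{\lambda\pi(B)}-\frac{\la\chi_\emptyset,Q\ra}{\lambda}.
\]
This depends only on the counts, so $\Lambda_N$ is symmetric in $X_1,\dots,X_N$.

The Hoeffding decomposition of $\Lambda_N$ therefore has one kernel $g_j$ of each order $j$, and by
the martingale property $g_j$ does not depend on $N$. Thus
\[
\sum_{j\ge1}\binom Nj\,\EE g_j^2=\EE\Lambda_N^2=O(N),
\]
which forces $g_j=0$ for $j\ge2$. Hence $\Lambda_N=g_1(X_1)+\dots+g_1(X_N)$.

This is an additive function of highest words that depends only on the counts. It extends to a
linear function of the counts, so $[g_1]\in\cE$. By (\ref{eq:ren}), $Q-[g_1]$ is orthogonal to
every $[h]$. Therefore $Q=[g_1]$.
\end{proof}

\begin{coro}\label{cor:drude}
Let $\Pi_\cE$ be the projection on $\cE$. The Drude weight of $f\in\cH$ is
\[
\lim_{t\to\infty}\frac1t\sum_{u<t}\la f,U^uf\ra=\|\Pi_\cE f\|^2+
\sum_{\al}\sum_{|S|\ge2}\frac{\la f,\xi_{\al,S}\ra^2}{d_\al(\theta_\al(1-\theta_\al))^{|S|}} .
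\]
The double sum vanishes when $f$ is the current of the balls of any one colour.
\end{coro}
\begin{proof}
The formula follows from Theorem \ref{th:main} and the mean ergodic theorem. The current $f$ of the
letter $y\ge2$ is the number of $y$'s in the carrier at the origin. Formula (\ref{eq:D}) holds for it
with the same proof, because the carriers of $p$ and $p'$ agree outside their nearest common clean
cuts. Put
\[
M(p,i)=\sum_x x\,\bigl(\mathbf 1[p_x=y]-\mathbf 1[p'_x=y]\bigr),
\]
and $M=0$ if $w$ does not begin at the mark. This is an integrable function of the marked state. It
is translation invariant because a rearrangement preserves the number of $y$'s. The continuity equation
gives $D_f=M\circ T-M$. So $\mu_\al(D_f)=0$, and $f\perp\cG$.
\end{proof}

\section{Classification of the local conserved quantities}\label{sec:7}

We prove Theorem \ref{th:local}. The listed quantities are local, by Lemma \ref{lem:app} in the case of
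$\#w$. They are conserved on highest words, by (K2), (K3) and Lemma \ref{lem:11}.

For any word $V$ there is a highest word $B$ such that $B1^NV$ is highest for all $N$. For large $N$ the
two parts evolve separately for one step and contribute separately to any local quantity. So both
conservation and equality of local quantities need only be checked on highest words.

Conversely, let $Q$ be local and conserved, with a density $f$ of range $r$. Fix any $\pi$. The function
$D_f$ of section \ref{sec:6} is the change of $Q$ between common clean cuts of $p$ and $p'$, so it is
$T$-invariant. By Proposition \ref{pr:erg} it is a function of the marked word. It is constant on $[B]$
if the rearrangement alters $B$ only at distance at least $r$ from its ends. Assertion 3 of Lemma
\ref{lem:hopf}, applied to words padded with $1^r$, now gives the following.
\begin{quote}
$(*)$ The change in $Q(B)$ under a given rearrangement of $\om_\al(B)$ depends only on $\om_\al(B)$.
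\end{quote}

\emph{Species other than $(1,1)$.} Let $\al=(a,k)\ne(1,1)$. Put $Z=1^r$ if $a\ge2$, and $Z=(12)^r$ if
$a=1$. Then $\om_\al(Z)$ is empty. Fix a highest word $V$ with $\om_\al(V)=\bu\ho$, and let $V'$ be its
rearrangement with $\om_\al(V')=\ho\bu$.

By $(*)$, the effect of any transposition $\bu\ho\to\ho\bu$ in $\om_\al$ can be computed on a word
$B_1ZVZB_2$. By locality it equals the constant $\delta=Q(ZV'Z)-Q(ZVZ)$. There is a highest word of length
$O(N)$ with $\om_\al=\bu^N\ho^N$. Reversing this pattern changes $Q$ by $N^2\delta$, while $Q=O(N)$. So
$\delta=0$, and $Q$ is unchanged by all rearrangements of species $\al$.

\emph{The species $(1,1)$.} For a binary word $u$, let $\hat u$ be the highest word obtained by substituting
$12$ for $\bu$ and $1$ for $\ho$. Then $\om_{1,1}(\hat u)=u$, and the other words of $\hat u$ contain only
holes. By $(*)$ and the previous paragraph, $Q(B)-Q(\hat u)$ with $u=\om_{1,1}(B)$ depends only on the counts
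of $B$.

Now $Q(\hat u)$ is a local function of $u$, so it is a combination of pattern counts. Since
\[
\#(\bu^j)=\#\bu-\sum_{i=1}^{j-1}\#(\bu^i\ho),
\]
it is a combination of $\#\bu=m_{1,1}$ and quantities of type 3. Subtract the latter from $Q$. Then $Q$ depends
only on the counts, and not on $L$, because padding with $1$'s leaves it unchanged. As
$Q(B1^rB')=Q(B)+Q(B')$, we obtain $Q=\sum_\al c_\al m_\al$.

\emph{The linear part.} By the KKR algorithm, the word $1^N2^i(12)^r2^j$ with $i\ge1$ and $N\ge i+j$ has one
string of species $(1,i+j)$ and $r$ further strings of species $(1,1)$. By locality, $Q$ of this word is a
function of $i$ plus a function of $j$. So $c_{1,k}$ is affine in $k\ge1$. Subtracting multiples of the numbers
of ascents and of balls, we may assume that $c_{1,k}=0$.

Suppose that the coefficients vanish below level $a\ge2$. Subtract a multiple of the number of letters greater
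than $a$, so that $c_{a,1}=0$. For $N\ge k$ consider the word
\[
(12\cdots a)^N\bigl(1^r(a+1)\bigr)^k .
\]
It has no strings above level $a$. At level $a$ it has a single string, of length $k$, because reading $1$ does
not alter the words of that level. So $Q$ takes the value $c_{a,k}$ on it. By locality this value is affine in
$k\ge0$, and it vanishes for $k=0,1$. Hence $c_{a,k}=0$ for all $k$. Induction on $a$ gives $Q=0$, which completes
the proof of Theorem \ref{th:local}. \qed

\section{Generalization to carriers of finite capacity}\label{sec:8}

It remains to finish the proof of Proposition \ref{pr:sep} for $2\le\ell<\infty$ and $n\ge3$. By Step 3, $\cC$
contains infinitely many species of level $1$. Apply Step 2 to two of them, $\beta_1=(1,k')$ and
$\beta_2=(1,k'')$, with $k'<k''$ and $k'$ large.

By (\ref{eq:vel}), $\bar\rho_{1,k}$ converges exponentially fast to a limit $\bar\rho_\infty>0$. We have
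\[
(As)_{a,k}=C_{a1}\Bigl(\frac{\min(k,k')}{\bar\rho_{1,k'}}-\frac{\min(k,k'')}{\bar\rho_{1,k''}}\Bigr).
\]
Hence $\|\eta^{1/2}As\|\to0$ as $k'\to\infty$, uniformly in $k''$. By (\ref{eq:z}), $\phi-As$ tends uniformly to
$0$. For $k\ge k''$ this gives
\[
\phi_{a,k}=C_{a1}(k'-k'')/\bar\rho_\infty+o(1),
\]
which is non-zero for $a=1,2$. So $\cC$ contains $(1,k)$ and $(2,k)$ for all large $k$.

Let $\bar v$ be the common velocity in $\cC$, and put $u_\beta=v_\beta-\bar v$. Applying $\nabla$ to (\ref{eq:vel})
gives
\begin{align}
\bigl(\nabla(\bar\rho u)+C(\rho u)\bigr)_{a,k}&=\delta_{a1}(\delta_{k\ell}-\bar v\,\delta_{k1}),\label{eq:h1}\\
\bigl(\nabla\bar\rho+C\rho\bigr)_{a,k}&=\delta_{a1}\delta_{k1}.\label{eq:h2}
\end{align}
For large $k$, $u$ vanishes at the levels $1$ and $2$, and then at all levels by (\ref{eq:h1}). Descending in $k$, we
find that $u=0$ at all lengths $k\ge\ell$. Equation (\ref{eq:h1}) at $k=\ell$ then gives
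\begin{equation}\label{eq:end}
u_{1,\ell-1}\ne0,\qquad u_{2,\ell-1}=0 .
\end{equation}

For $k<\ell$, equations (\ref{eq:h1}) and (\ref{eq:h2}) say that $u_{a,k}$ is an average, with positive weights, of
its neighbours in the grid of species. The point $(1,1)$ has one extra neighbour, with value $-\bar v$. The region
$k<\ell$ is finite and connected, and $u=0$ at $k=\ell$. By the strong maximum principle, $u$ is either identically
zero or nowhere zero in this region. Both contradict (\ref{eq:end}). \qed

\appendix
\section{Locality of the pattern counts}\label{app}

Let $\epsilon_x\in\{0,\dots,n-1\}$ be the residue of $p_{x-1}-p_x$ modulo $n$. Call the site $x$ \emph{light} if
$\epsilon_x+\epsilon_{x+1}<n$, and \emph{heavy} otherwise. In this Appendix the row carrier has capacity two.

\begin{lemma}\label{lem:sync}
\begin{enumerate}
\item If $x$ is light (resp.\ heavy), then after the site $x+1$ the row (resp.\ decoding) carrier holds
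$\{p_x,p_{x+1}\}$, whatever its earlier state.
\item If $x-1$ and $x$ are both light (resp.\ heavy), then a $\bu$ (resp.\ $\ho$) at $x$ is erased.
\item Of any four consecutive symbols at least one survives.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $(a,b,c)=(p_{x-1},p_x,p_{x+1})$. On reading $y$, the row carrier leaves its first entry in the cyclic order
$y-1,y-2,\dots,y$. The decoding carrier leaves its first entry in the cyclic order $y,y+1,\dots,y-1$. Both contain
$a$ after the site $x-1$.

After $x$ the row carrier holds $b$ and a letter congruent to $b+j$ with $0\le j\le\epsilon_x$. If $x$ is light, this
letter comes no later than $b$ in the order for $c$. After $x$ the decoding carrier holds $b$ and a letter congruent
to $b+j$ with $\epsilon_x\le j<n$. If $x$ is heavy, this letter comes before $b$ in the order for $c$. This proves 1.

In 2 the relevant carrier holds $\{a,b\}$ after $x$, by 1. If $a<b$ and $x$ is light, then $a<c\le b$. If $a\ge b$
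and $x$ is heavy, then $b<c\le a$. In both cases Definition \ref{def:om} erases the symbol at $x$.

For 3, note two consequences of the carrier rules. After a non-ascent the row carrier has no entry below the letter
just read. After an ascent the decoding carrier has no entry above it. Hence an erased symbol differs from the next
symbol. Four consecutive erased symbols would therefore contain $\bu\ho\bu$, at some sites $x,x+1,x+2$.

The erasure at $x$ leaves the row carrier holding $\{p_x,p_{x+1}\}$. The entries of the decoding carrier after $x+1$ are
at most $p_x$, so the erasure at $x+1$ gives $p_{x+1}<p_{x+2}\le p_x$. The row carrier then holds $\{p_x,p_{x+2}\}$ after
$x+2$. It has no entry below $p_{x+2}$, so the $\bu$ at $x+2$ survives.
\end{proof}

\begin{lemma}\label{lem:app}
If $w$ contains both symbols, then $Q=\#w$ is local, of range at most $8|w|+21$.
\end{lemma}
\begin{proof}
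Let $V=V_1V_2$ with $|V_1|=|V_2|=4|w|+10$. We show that $Q(YVY')$ is a function of $(Y,V)$ plus a function of $(V,Y')$,
for arbitrary words $Y,Y'$. Then $Q(YVy)-Q(YV)=Q(Vy)-Q(V)$ for every letter $y$, and telescoping gives a density of range
$|V|+1$. We use Lemma \ref{lem:sync} throughout.

Suppose that the interior of $V_1$ contains both a light and a heavy site. From the start of $V_2$ on, neither carrier
depends on $Y$. So $V_2$ contributes at least $|w|$ surviving symbols that depend only on $V$. The symbols before them do
not depend on $Y'$, and those after them do not depend on $Y$. The claim follows.

Suppose next that all interior sites of $V_1$ are light. They contribute a run of at least $|w|$ holes and no strings. The
occurrences of $w$ with a $\bu$ on the left of this run are determined by $(Y,V)$. The run continues at least up to the
first heavy site $x$ that follows, if there is one.

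Whether a $\bu$ at $x$ is erased depends only on the row carrier, which is independent of $Y$. Erasing a $\ho$ at $x$ only
changes the length of the run. After the site $x+1$ both carriers are independent of $Y$. So the word that follows the run
is determined by $(V,Y')$, and so is the number of the remaining occurrences of $w$.

If all interior sites of $V_1$ are heavy, the same argument applies with the two symbols and the two carriers interchanged.
\end{proof}

\end{document}
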